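\documentclass[reprint,amsmath,amssymb,pra]{revtex4-1}
\usepackage{bm}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Universality of broad Feshbach resonances in all partial waves\\ and the strengths of the $p$-wave resonances in $^{85}$Rb-$^{87}$Rb mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the strength $\zeta$ of a Feshbach resonance controls its departure from single-channel van der Waals behavior, for any number of closed channels and any overlap between resonances. An exact sum rule equates $1/\zeta$ to a positive weighted measure of this departure. At low temperature, the thermal $p$-wave collision rate then differs from the universal one by at most $2.9/|\zeta|$ of the peak rate, with $\zeta$ taken at the field in question. A molecular level always lies within a fraction $(1+|\zeta|)^{-1/2}$ of the shallow universal level, and this bound is sharp. A second sum rule bounds the strength averaged over a resonance width. Evaluated without an isolated-pole approximation, the four broad $p$-wave resonances of $^{85}$Rb-$^{87}$Rb have $|\zeta|=73$, 39, 9.1 and 434, in place of the original 86, 55, 9.3 and 559.
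\end{abstract}

\maketitle

\section{Introduction}

A magnetic Feshbach resonance (FR) tunes the interaction of two cold atoms by bringing a molecular level to their collision threshold~\cite{Chin}. For studies of universal physics, the most useful FRs are the ``broad'' ones, near which the multichannel atom pair acts as a single channel with a $-C_6/R^6$ tail. Gao extended this notion to every partial wave $l$ by means of multichannel quantum-defect theory (MQDT), and introduced the strength parameter $\zeta_{\rm res}$~\cite{Gao05,Gao11,Makrides}.

Dong \textit{et al.} used this parameter to identify four broad $p$-wave FRs in $^{85}$Rb-$^{87}$Rb, the broadest of which they observed at 823.3\,G and assigned $|\zeta_{\rm res}|=559$~\cite{Dong}. Broad $d$-wave FRs were found next~\cite{Cui17}. A survey of all alkali-metal pairs followed, in which the same $p$-wave resonance is listed with $|\zeta_{\rm res}|=434.5$~\cite{Cui18}. Analytic models also exist for overlapping $s$-wave FRs~\cite{Jachymski} and for the $p$-wave FR of $^{40}$K~\cite{Ahmed}.

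The step from $|\zeta_{\rm res}|\gg1$ to universality, however, rests on a single-pole form of the short-range $K$ matrix, and it comes with no error bound. The assumption is not met in $^{85}$Rb-$^{87}$Rb. Eight channels are coupled, and the calculated width of the broadest resonance ends at 670\,G, on a zero of the scattering volume that it shares with a narrow resonance~\cite{Dong}. More generally, a weakly coupled level can lie inside the thermal energy window of a gas while hardly changing $\zeta_{\rm res}$.

In this paper, we remove the single-pole assumption. We derive a sum rule in energy, Eq.~(\ref{sum}), which shows that the inverse strength \emph{equals} the integrated departure from universality. We then bound collision rates and molecular levels, Eqs.~(\ref{rate}) and (\ref{level}), uniformly over all closed-channel spectra. These results hold for full coupled-channel equations as well as for MQDT. A sum rule in magnetic field, Eq.~(\ref{mean}), extends the description across the resonance width. Finally, we re-evaluate the four resonances of Ref.~\cite{Dong} and attach an error bound to each. The work is analytic, and all numbers come from closed expressions evaluated by hand.

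\section{``Broad'' or ``Narrow'' without an isolated pole}

We measure lengths in units of $\beta_6=(2\mu C_6/\hbar^2)^{1/4}$ and energies in units of $s_E=\hbar^2/(2\mu\beta_6^2)$. As in Ref.~\cite{Dong}, the weak anisotropic spin interactions are left out. At a given $l$ and field $B$, the radial equations are
\begin{equation}
Hu\equiv-u''+\left[\frac{l(l+1)}{r^2}+V(r)+D\right]u=\epsilon u ,
\end{equation}
where $D$ is the diagonal matrix of thresholds. The entrance channel has threshold zero, and finitely many closed channels $c$ have thresholds $D_c>0$. We treat two descriptions together.

(a) \textit{Coupled channels.} $V$ is any real symmetric potential matrix for $r<r_0$. For $r>r_0$ it is a channel-independent tail $-r^{-6}+O(r^{-8})$.

(b) \textit{MQDT.} The tail $-r^{-6}$ extends to $r_0=0$, where a real symmetric, energy-independent matrix $K^c$ sets the boundary condition~\cite{Gao05}.

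We call the entrance channel at $r>r_0$ the region $P$, and everything else the region $Q$. In case (b), $Q$ consists of the closed channels. We exclude the trivial case in which $P$ and $Q$ are uncoupled.

Let $f$ and $g$ be real zero-energy solutions in $P$, with $W[f,g]=fg'-f'g=1$ and $f\sim r^{-l}$ at large $r$. For the pure tail,
\begin{equation}\label{fg}
f=\sqrt{\frac{\pi r}{4}}\,J_\nu\!\left(\frac{1}{2r^2}\right),\quad
g=-\sqrt{\frac{\pi r}{4}}\,Y_\nu\!\left(\frac{1}{2r^2}\right),
\end{equation}
with $\nu=(2l+1)/4$. For other tails we give $f$ the same asymptotic normalization. For $l\ge1$ the norm $N=\int_{r_0}^\infty f^2dr$ is finite. In case (b), the Weber-Schafheitlin integral gives $N=1/[(2l+3)(2l-1)]$.

We write $u\cong Af-Cg$ if the entrance component of $u$ has $W[u,g]=A$ and $W[u,f]=C$ at $r_0$, taken as limits when $r_0=0$. At a complex energy $z$, consider the solution that obeys the inner boundary condition and decays in all closed channels. It defines $K(z,B)=\tan\theta(z,B)$ through $u\cong f-Kg$. In case (b), $K$ is the function $K_l^{c0}$ of Ref.~\cite{Gao11}, and the generalized scattering length is
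\begin{equation}\label{al}
\tilde a_l(B)/\bar a_l=(-1)^l+\cot\theta_0,\qquad \theta_0\equiv\theta(0,B),
\end{equation}
where $\bar a_l$ is the mean scattering length. A FR occurs at $\theta_0=0 \pmod\pi$.

Green's identity on $Q$ gives
\begin{equation}\label{green}
\im K=\im z\,\|u\|_Q^2 .
\end{equation}
Thus $K$ is a Herglotz function: it maps the upper half plane analytically into itself. It is real and meromorphic on the real axis below the first closed threshold. Let $u_0\cong f\cos\theta_0-g\sin\theta_0$ be the zero-energy solution. By Eq.~(\ref{green}),
\begin{equation}\label{kappa}
\kappa(B)\equiv\partial_\epsilon\theta(0,B)=\|u_0\|_Q^2 .
\end{equation}
For $l\geq1$ we define the strength at \emph{every} field by
\begin{equation}\label{zeta}
|\zeta(B)|=N/\kappa(B).
\end{equation}

At a resonance in case (b), this is Gao's parameter. To see this, note that the differential magnetic moment is $\delta\mu_l=-s_E\,\partial_BK/\partial_\epsilon K$~\cite{Makrides}. Equation~(\ref{al}) then turns the usual definition
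\begin{equation}\label{zres}
\zeta_{\rm res}=-\frac{1}{(2l+3)(2l-1)}\frac{\tilde a_{{\rm bg}l}}{\bar a_l}\frac{\delta\mu_l\Delta_{Bl}}{s_E}
\end{equation}
into $\zeta_{\rm res}=-1/[(2l+3)(2l-1)\kappa]$, provided that $-\tilde a_{{\rm bg}l}\Delta_{Bl}$ is the true residue of $\tilde a_l(B)$. For $l=0$ this reads $\zeta_{\rm res}=1/(3\kappa)$. For $l\ge1$, the zero-energy molecule is found in $Q$ with probability
\begin{equation}
Z=\kappa/(\kappa+N)=1/(1+|\zeta_{\rm res}|).
\end{equation}

The \textit{universal model} at the field $B$ is the single-channel problem on $P$ with $\theta$ frozen at $\theta_0$. It has the same $\tilde a_l(B)$ as the true system. When $r_0$ is a node of $u_0$, it is the hard-wall model pictured in Ref.~\cite{Dong}. We denote its phase shift by $\delta^0$ and its $S$ matrix by $S^0=e^{2i\delta^0}$. The true elastic $S$-matrix element is $S$, which equals $e^{2i\delta}$ below the first closed threshold.

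\section{A sum rule in energy}

Define $\tilde f=f\cos\theta_0-g\sin\theta_0$ and $\tilde g=f\sin\theta_0+g\cos\theta_0$. Normalize each true bound state, of energy $\epsilon_n<0$, to unity and write it as $\psi_n\cong A_n\tilde f-C_n\tilde g$. The coefficient $C_n$ vanishes when $\psi_n$ obeys the universal boundary condition. Let $\rho(\epsilon)$ be the squared coefficient of $\tilde f$ in the universal scattering state with asymptotic amplitude $\epsilon^{-1/4}$. This is the QDT function $C^{-2}$ of Mies~\cite{Mies}, and it depends only on the tail and on $\theta_0$.

Our first result is that, for every $l$ and every $B$,
\begin{equation}\label{sum}
\kappa_*=\sum_n\frac{C_n^2}{\epsilon_n^2}
+\frac1{2\pi}\int_0^\infty\frac{1-\re (S/S^0)}{\epsilon^2\rho(\epsilon)}\,d\epsilon .
\end{equation}
Here $\kappa_*=NZ$ exactly on a resonance with $l\ge1$, and $\kappa_*=\kappa$ otherwise. Below the first closed threshold the numerator is $2\sin^2(\delta-\delta^0)$.

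Every term in Eq.~(\ref{sum}) is nonnegative, and all of them vanish for the universal model. A large $|\zeta|$ is therefore both necessary and sufficient for the true system to be close to the universal one in this weighted sense.

To prove Eq.~(\ref{sum}), put $k(z)=\tan[\theta(z,B)-\theta_0]$, so that $u\cong\tilde f-k\tilde g$. The function $k$ is Herglotz, and $k=\kappa z+O(z^2)$. Let $q=\sqrt z$ with $\im q>0$, and let $h$ be the outgoing solution in $P$, normalized by
\begin{equation}
h\cong G(z)\tilde f-\tilde g,\qquad h\to b(z)\,e^{i(qr-l\pi/2)} .
\end{equation}
Green's identity on $P$ gives $\im G=\im z\,\|h\|_P^2$, so $G$ is also Herglotz.

At a real energy $\epsilon>0$, constancy of the Wronskian gives $\im G=q|b|^2>0$. The universal scattering state is proportional to $\im h\cong(\im G)\tilde f$. Hence $\rho=\im G$ and $\rho S^0=qb^2$. The true solution is proportional to $(1-k\bar G)h-(1-kG)\bar h$ in $P$, so that
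\begin{equation}\label{ST}
\frac{S}{S^0}=1+2i\rho\T,\qquad \T\equiv\frac{k}{1-kG}.
\end{equation}
Since $-1/\T=-1/k+G$, the function $\T$ is Herglotz, and
\begin{equation}\label{TG}
|\T|\,\im G\le1 .
\end{equation}

Any Herglotz function has the representation~\cite{Teschl}
\begin{equation}\label{rep}
\T(z)=c_0+c_1z+\int\left[\frac1{t-z}-\frac t{1+t^2}\right]d\varpi(t).
\end{equation}
The measure $\varpi$ is positive, and $c_1=\lim_{y\to\infty}\T(iy)/(iy)$. On intervals near which $\T$ is bounded, $d\varpi=\im\T(t+i0)\,dt/\pi$. We identify each ingredient in turn.

\textit{Positive energies.} By Eq.~(\ref{TG}), $\T$ is locally bounded near $t>0$. By Eq.~(\ref{ST}), $\im\T=[1-\re(S/S^0)]/(2\rho)$ there.

\textit{Negative energies.} Here $\T$ is real and meromorphic. Its poles are the zeros of $G-1/k$, which are the true bound states. The derivative $G'+k'/k^2$ is the squared norm, over $P$ and $Q$, of the solution $\cong k^{-1}\tilde f-\tilde g$. The mass of $\varpi$ at $\epsilon_n$ is the inverse of this derivative, which is $C_n^2$.

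\textit{Infinity.} Let $w$ equal $\tilde f$ near $r_0$ and be smoothly cut off outside. Green's identity gives $|\int h\,(H-iy)w\,dr|=1$, with $H$ acting on $P$. Hence $\liminf_{y\to\infty}y\|h\|_P\ge1/\|w\|$. The norm $\|w\|$ can be made arbitrarily small, so $y\im G(iy)\to\infty$. Equation~(\ref{TG}) then gives $c_1=0$.

\textit{Threshold.} Write the outgoing solution in the unrotated basis as
\begin{equation}
\hat h\cong f-\chi(z)g,\qquad \hat h\to d(z)\,e^{i(qr-l\pi/2)} .
\end{equation}
Then
\begin{equation}\label{Gb}
G=\frac{\cos\theta_0+\chi\sin\theta_0}{\chi\cos\theta_0-\sin\theta_0},\quad
b=\frac{d}{\chi\cos\theta_0-\sin\theta_0}.
\end{equation}
As $z\to0$ along a ray in the upper half plane, $\hat h\to f$. Green's identity gives $-\chi=z\int f\hat h\,dr$, and matching to the free outgoing wave fixes $d$. This yields the usual threshold laws~\cite{Gao09},
\begin{equation}\label{thr}
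\chi\simeq-Nz\quad(l\ge1),\qquad |qd^2|\simeq\bar a_{sl}|z|^{l+1/2},
\end{equation}
where $\bar a_{sl}=\bar a_l/\beta_6^{2l+1}$. For $l=0$, $\chi\propto q$. Thus $kG\to-\kappa/N$ on a resonance with $l\ge1$, and $kG\to0$ otherwise. In all cases $\T(iy)/(iy)\to\kappa_*$.

Equation~(\ref{rep}) now gives $\im\T(iy)/y=\int d\varpi/(t^2+y^2)$. Letting $y\to0$ by monotone convergence, we obtain $\kappa_*=\int d\varpi/t^2$, which is Eq.~(\ref{sum}).

We will also need a pointwise consequence. Because $\T(0)=0$, we have $\T(z)=\int zt\,(t-z)^{-1}\,d\varpi/t^2$. For real $t$, $|t|/|t-z|\le|z|/\im z$. Therefore
\begin{equation}\label{Tb}
|\T(z)|\le\kappa\,|z|^2/\im z .
\end{equation}

\section{Bounding collision rates and molecular levels}

Let $\tau=k_BT/s_E$. By the optical theorem, the thermal rate coefficient for collisions in the partial wave $l$ is a kinematic factor times
\begin{equation}
I=\int_0^\infty e^{-\epsilon/\tau}\,\frac{1-\re S}{2}\,d\epsilon .
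\end{equation}
Let $I^0$ be the same integral for the universal model. Pointwise agreement of $S$ with $S^0$ cannot be guaranteed, since an arbitrarily narrow resonance sweeps $\delta$ through $\pi$. The thermal average is nevertheless controlled. For every $l$, $B$ and $\tau$, and every angle $0<\alpha<\pi/2$,
\begin{align}
|I-I^0|&\le\kappa(B)\,M_l(\tau),\label{exact}\\
M_l(\tau)&=\int_0^\infty\frac{t\,e^{-t\cos\alpha/\tau}}{\sin\alpha}\,
|qd^2|\,\frac{1+|\chi|^2}{(\im\chi)^2}\,dt ,\label{M}
\end{align}
where the integrand is taken at $z=te^{i\alpha}$. The function $M_l$ depends only on the region $P$. It is independent of the detuning and of the closed channels.

For the proof, Eq.~(\ref{ST}) gives
\begin{equation}\label{diff}
I-I^0=\im\int_0^\infty e^{-\epsilon/\tau}\,qb^2\,\T\,d\epsilon .
\end{equation}
The integrand is analytic in the sector $0<\arg z\le\alpha$, and we wish to rotate the contour to its upper edge.

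Let $j=h/b$ be the Jost solution. Its Volterra equation~\cite{Newton} gives $|j|\ge\frac34e^{-r\im q}$ for $r\ge r_1=r_0+1+c_2/|q|$, with a constant $c_2$ set by the tail. It follows that $\im z\,\|j\|_P^2\ge\frac12(\re q)\,e^{-2r_1\im q}$. Since $\im G=|b|^2\im z\,\|j\|_P^2$, Eq.~(\ref{TG}) implies
\begin{equation}\label{growth}
|qb^2\T|\le\frac{|q|}{\im z\,\|j\|_P^2}\le{\rm const}\times e^{2(r_0+1)\im q}
\end{equation}
throughout the sector. The arcs at zero and at infinity therefore do not contribute, and the rotation is allowed.

On the ray, we bound $\T$ by Eq.~(\ref{Tb}). We bound $b$ by Eq.~(\ref{Gb}) and
\begin{equation}
|\chi\cos\theta_0-\sin\theta_0|^2\ge\frac{(\im\chi)^2}{1+|\chi|^2}.
\end{equation}
The last inequality holds because the smaller eigenvalue of a positive $2\times2$ quadratic form is at least its determinant divided by its trace. This proves Eq.~(\ref{exact}).

The integral $M_l$ converges. Indeed $|d|^2=|\im\chi|/(\im z\,\|j\|_P^2)$, the second inequality of Eq.~(\ref{growth}) applies, and $(1+|\chi|^2)/|\im\chi|=O(t)$ at large $t$ because $-\chi$ and $1/\chi$ are Herglotz.

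For $l\ge1$ and $\tau\to0$, Eq.~(\ref{thr}) evaluates the bound. With $m=l+1/2$,
\begin{equation}
M_l\simeq\frac{\bar a_{sl}\,\Gamma(m)\,\tau^m}{N^2\sin^3\alpha\,\cos^m\alpha}.
\end{equation}
The natural scale for comparison is the height of the universal thermal line. The universal model has a quasibound level at $\epsilon_0\simeq-\theta_0/N$, with half width $\bar a_{sl}\epsilon_0^m/N$. Its Breit-Wigner contribution to $I^0$ peaks at $\epsilon_0=m\tau$, where it equals
\begin{equation}
I_{\rm pk}=\frac{\pi\bar a_{sl}}{N}\left(\frac{m\tau}{e}\right)^m .
\end{equation}
Choosing $\tan^2\alpha=3/m$, we arrive at
\begin{align}
\frac{|I-I^0|}{I_{\rm pk}}&\le\frac{\gamma_l+o(1)}{|\zeta(B)|},\label{rate}\\
\gamma_l&=\frac{\Gamma(m)\,e^m\,(m+3)^{(m+3)/2}}{3^{3/2}\,\pi\,m^{3m/2}} .
\end{align}
Rounded up, $\gamma_l=2.9$, 3.5 and 4.2 for $p$, $d$ and $f$ waves. The term $o(1)$ vanishes as $\tau\to0$ and depends only on $P$. The bound therefore holds however many closed-channel levels lie in the thermal window.

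Only the constant in Eq.~(\ref{rate}) could be improved. For any fixed interaction and $\tau\to0$, we have $k\simeq\kappa\epsilon$ over the thermal window. This replaces $N$ by $N+\kappa$ in the Breit-Wigner form and lowers the peak by $I_{\rm pk}/(1+|\zeta_{\rm res}|)$.

We turn to the molecules. Let $\phi\cong A\tilde f$ be a normalized bound state of the universal model, with energy $\epsilon_0<0$, and put $y=A^2\kappa$. Then the true system has a bound state whose energy $\epsilon$ obeys
\begin{equation}\label{level}
\frac{|\epsilon-\epsilon_0|}{|\epsilon_0|}\le\sqrt{\frac{y}{1+y}}
\;\xrightarrow[\epsilon_0\to0]{}\;\frac1{\sqrt{1+|\zeta|}} .
\end{equation}
The limit refers to $l\ge1$, for which $A^2\to1/N$.

To see this, let $\Psi$ equal $\phi$ in $P$ and $Au_0$ in $Q$. It has the boundary values of $Au_0$, so it lies in the domain of $H$. The residual $(H-\epsilon_0)\Psi$ vanishes in $P$ and equals $-\epsilon_0Au_0$ in $Q$. Thus
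\begin{equation}
\|(H-\epsilon_0)\Psi\|^2=\epsilon_0^2\,y,\qquad\|\Psi\|^2=1+y .
\end{equation}
By the spectral theorem, $H$ has spectrum within the distance stated in Eq.~(\ref{level}). That distance is less than $|\epsilon_0|$, so the spectral point is a bound state.

The threshold bound is sharp. A weakly coupled closed level at a small energy $t$ gives $k\simeq\kappa\epsilon t/(t-\epsilon)$, and the bound-state condition becomes $N(\epsilon_0-\epsilon)=k$. For $t=\epsilon_0/(1+y)$, its two roots are $\epsilon_0[1\pm\sqrt{y/(1+y)}]$. The worst-case error of a level is therefore of order $|\zeta|^{-1/2}$, much larger than that of the collision rate.

\section{A sum rule in magnetic field}

The bounds above involve $\zeta(B)$, while tables list only its value at the pole. We now control it over a range of fields. We use case (b) with an \emph{arbitrary} $K^c$ that is independent of $B$ in a fixed spin basis. The field dependence of the thresholds and of the channel states $|i\rangle$ is kept exactly.

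Write the components of $u_0$ as $a_i(f\cos\theta_i-g\sin\theta_i)$ at small $r$. The entrance channel $i=0$ has $a_0=1$. In a closed channel, $\tan\theta_c=\chi(-D_c)$. By Green's identity, $N_c\equiv d\theta_c/dD_c$ is the squared norm of the decaying solution of unit amplitude, and so
\begin{equation}
\kappa=\sum_ca_c^2N_c .
\end{equation}

The vectors $X=\sum_ia_i\cos\theta_i|i\rangle$ and $Y=\sum_ia_i\sin\theta_i|i\rangle$ obey a field-independent symmetric boundary condition. Hence $X\cdot\partial_BY-Y\cdot\partial_BX=0$. With $\sigma=-d\theta_0/dB$ and $\Omega_{ij}=\langle i|\partial_B|j\rangle$, this identity reads
\begin{equation}\label{HF}
\sigma=\sum_ca_c^2N_c\frac{dD_c}{dB}+\sum_{i,j}a_ia_j\Omega_{ij}\sin(\theta_j-\theta_i).
\end{equation}
We apply the Cauchy-Schwarz inequality to the terms in the double sum that involve the entrance channel, and $2|a_ca_{c'}|\le a_c^2+a_{c'}^2$ to the others. The result is
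\begin{equation}\label{two}
\lambda_-\kappa-\Lambda\sqrt\kappa\le\sigma\le\lambda_+\kappa+\Lambda\sqrt\kappa ,
\end{equation}
for any constants that satisfy, for every closed channel $c$,
\begin{align}
\lambda_-&\le\frac{dD_c}{dB}-\sum_{c'}\frac{|\Omega_{cc'}|}{N_c},\nonumber\\
\lambda_+&\ge\frac{dD_c}{dB}+\sum_{c'}\frac{|\Omega_{cc'}|}{N_c},\label{const}\\
\Lambda&\ge2\Big(\sum_{c'}\Omega_{0c'}^2/N_{c'}\Big)^{1/2}.\nonumber
\end{align}
These constants depend only on the free atoms and on $C_6$.

Suppose that they hold on an interval $[B_1,B_2]$, with $\lambda_->0$, and denote field averages by a bar. The average $\bar\sigma=[\theta_0(B_1)-\theta_0(B_2)]/(B_2-B_1)$ is fixed by $\tilde a_l(B)$ through Eq.~(\ref{al}). Since $\overline{\sqrt\kappa}\le\sqrt{\bar\kappa}$, averaging Eq.~(\ref{two}) gives
\begin{equation}\label{mean}
\frac{\sqrt{\Lambda^2+4\lambda_+\bar\sigma}-\Lambda}{2\lambda_+}\le\sqrt{\bar\kappa}\le
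\frac{\sqrt{\Lambda^2+4\lambda_-\bar\sigma}+\Lambda}{2\lambda_-}.
\end{equation}
We call $\bar\zeta=N/\bar\kappa$ the mean strength. It is the harmonic mean of $|\zeta(B)|$, so it bounds the field average of Eq.~(\ref{rate}).

Between a pole of $\tilde a_l$ and the adjacent zero, $\theta_0$ changes by $\pi/4$ or $3\pi/4$. The mean strength over a resonance width is therefore set by $\Delta_{Bl}$ and the magnetic moments. The factor $\tilde a_{{\rm bg}l}/\bar a_l$, which can make Eq.~(\ref{zres}) arbitrarily large, does not enter.

Equation~(\ref{two}) also makes $Z$ accessible to experiment. At threshold, the condition $K=\chi$ shows that the molecular level moves with slope $s=\sigma/(N+\kappa)$. Dividing Eq.~(\ref{two}) by $N+\kappa$ gives
\begin{equation}\label{slope}
\lambda_-Z-\Lambda\sqrt{Z/N}\le s\le\lambda_+Z+\Lambda\sqrt{Z/N}.
\end{equation}

\section{Evaluating the strengths for $^{85}$R\lowercase{b}-$^{87}$R\lowercase{b}}

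We adopt the parameters of Ref.~\cite{Dong}: $C_6=4710$\,a.u., $K_S^c=-0.5084$ and $K_T^c=1.685$. Then $s_E/h=1.5473$\,MHz, and the singlet and triplet angles are $\theta_{S,T}=\arctan K^c_{S,T}-3\pi/8$ for $l=1$. We work with the channel $^{85}$Rb$|2,+2\rangle+{}^{87}$Rb$|1,+1\rangle$. The channel $|2,-2\rangle+|1,-1\rangle$ follows from it by $B\to-B$.

An atom with nuclear spin $I_n$ and hyperfine splitting $E_{\rm hf}$ has the Breit-Rabi energies $g_I\mu_BBm_f\pm E_{\rm hf}\Sigma/2$, up to a constant~\cite{Arimondo}. Here
\begin{equation}
\Sigma=\sqrt{1+2px+x^2},\qquad\cos\eta=(x+p)/\Sigma,
\end{equation}
with $p=2m_f/(2I_n+1)$ and $x=(g_J-g_I)\mu_BB/E_{\rm hf}$. A stretched state has only the upper sign, with $\Sigma=1+x$. The two states of a given $m_f$ are
\begin{align}
|-\rangle&=\sin\tfrac\eta2\,|{\uparrow}\rangle-\cos\tfrac\eta2\,|{\downarrow}\rangle,\nonumber\\
|+\rangle&=\cos\tfrac\eta2\,|{\uparrow}\rangle+\sin\tfrac\eta2\,|{\downarrow}\rangle,
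\end{align}
and $\langle-|\partial_B|+\rangle=-\frac12d\eta/dB$.

The eight channels contain two singlet states, with nuclear projections $(5/2,1/2)$ and $(3/2,3/2)$. The projections $\bm v_i$ of the channels on these singlets are listed in Table~\ref{channels}.

Put $\varphi_i=\theta_i-\theta_T$ and $\varphi_S=\theta_S-\theta_T$. In the frame transformation~\cite{Gao05,Hanna}, the triplet boundary condition says that $a_i\sin\varphi_i=\bm v_i\cdot\bm\xi$ for some two-component vector $\bm\xi$. The singlet condition is $\sum_i\bm v_ia_i\sin(\varphi_i-\varphi_S)=0$. Using $\sum_i\bm v_i\bm v_i^{\mathsf T}=1$ and rescaling $\bm\xi$, we find
\begin{align}
\bm\xi&=\Big[\sum_c\bm v_c\bm v_c^{\mathsf T}\cot\varphi_c-\cot\varphi_S\Big]^{-1}\bm v_0,\label{xi}\\
\cot\varphi_0&=-1/(\bm v_0\cdot\bm\xi),\\
\kappa&=\frac{\sin^2\varphi_0}{(\bm v_0\cdot\bm\xi)^2}\sum_c\frac{(\bm v_c\cdot\bm\xi)^2}{\sin^2\varphi_c}\,N_c .\label{kap}
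\end{align}
No background, width or fitting window appears in these expressions.

All closed thresholds have $D_c>800$ at the fields considered. We can therefore use the second-order WKB expansion~\cite{Dunham}, whose leading term is the LeRoy-Bernstein law~\cite{LeRoy}:
\begin{align}
\theta_c={}&\tfrac14{\rm B}(\tfrac23,\tfrac12)D_c^{1/3}-(2l+1)\pi/8\nonumber\\
&+\tfrac1{12}{\rm B}(\tfrac13,\tfrac12)\left[l(l+1)+\tfrac7{12}\right]D_c^{-1/3}+O(D_c^{-1}).\label{wkb}
\end{align}
Here ${\rm B}$ is the beta function, and the two coefficients are 0.64678 and 0.35055. Table~\ref{channels} gives the resulting phases and strengths.

\begin{table*}
\caption{Evaluation of Eqs.~(\ref{xi})--(\ref{wkb}) for $l=1$. Channels are labeled by $m_f$ and the Breit-Rabi branch of $^{85}$Rb and $^{87}$Rb. The pairs $(s_n,c_n)$ are the sine and cosine of $\eta/2$ for $^{85}$Rb $m_f=2$, $^{87}$Rb $m_f=1$, $^{85}$Rb $m_f=1$ and $^{87}$Rb $m_f=0$, with $n=1,\dots,4$ in that order. The upper block lists $\varphi_i$ modulo $\pi$. Negative fields refer to the $|2,-2\rangle+|1,-1\rangle$ channel.}
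\label{channels}
\begin{ruledtabular}
\begin{tabular}{cllrrrrrr}
$i$&Channel&$\sqrt2\,\bm v_i$&$-258.3$\,G&$-309.8$\,G&$-600.7$\,G&741.6\,G&813.0\,G&850.0\,G\\
\hline
0&$(2^-,1^-)$&$(c_1s_2,-s_1c_2)$&0.1422&0.1414&0.1391&0.2443&0.1428&0.1097\\
1&$(2^+,1^-)$&$(-s_1s_2,-c_1c_2)$&0.4564&0.3888&0.1298&$-1.0404$&$-0.9253$&$-0.8663$\\
2&$(2^-,1^+)$&$(c_1c_2,s_1s_2)$&0.0337&0.0025&$-0.1479$&0.8122&0.8752&0.9081\\
3&$(2^+,1^+)$&$(-s_1c_2,c_1s_2)$&1.2701&1.2157&0.9838&$-0.4887$&$-0.3828$&$-0.3280$\\
4&$(1^-,2^+)$&$(0,c_3)$&$-0.1447$&$-0.2170$&$-0.6298$&1.1058&1.1851&1.2258\\
5&$(1^+,2^+)$&$(0,-s_3)$&1.2435&1.1828&0.9018&$-0.4274$&$-0.3166$&$-0.2594$\\
6&$(3^+,0^-)$&$(-c_4,0)$&0.1162&$-0.0409$&$-0.9932$&$-0.6094$&$-0.4743$&$-0.4058$\\
7&$(3^+,0^+)$&$(s_4,0)$&1.2854&1.2310&0.9691&$-0.5748$&$-0.4765$&$-0.4255$\\
\hline
&&$\xi_2/\xi_1$&$-4.48$&$-2.41$&0.411&$-0.622$&$-0.734$&$-0.765$\\
&&$\theta_0$&$-0.0007$&$-0.0015$&$-0.0039$&0.1013&$-0.0001$&$-0.0332$\\
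&&$10^4\kappa$&27.5&51.2&219&9.72&4.60&3.43\\
&&$|\zeta(B)|$&73&39&9.1&206&434&584
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Results}

Table~\ref{results} collects the results for the four broad $p$-wave FRs. Two comparisons check the evaluation. First, the residual values of $\theta_0$ in Table~\ref{channels} place all four poles within 0.4\,G of those computed in Ref.~\cite{Dong}. Second, Eq.~(\ref{HF}) reproduces the tabulated $|\delta\mu_l|$ to 0.5\%.

\begin{table*}
\caption{The broad $p$-wave FRs of $^{85}$Rb-$^{87}$Rb. Positions and entries marked \cite{Dong} are from that work. The last two columns are the bounds of Eqs.~(\ref{rate}) and (\ref{level}) at the pole, in the limits $\tau\to0$ and $\epsilon_0\to0$. Away from the pole, $\zeta(B)$ replaces $\zeta_{\rm res}$.}
\label{results}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
Channel&$B^{\rm expt}_{0l}$ (G)&$B_{0l}$ (G)&$|\delta\mu_l|/\mu_B$~\cite{Dong}&$|\delta\mu_l|/\mu_B$&$|\zeta_{\rm res}|$~\cite{Dong}&$|\zeta_{\rm res}|$&$Z$&Rate&Level\\
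\hline
$|2,-2\rangle+|1,-1\rangle$&257.2&258.3&1.736&1.74&85.95&73&1.4\%&4.0\%&12\%\\
&318.1&309.8&1.817&1.82&55.23&39&2.5\%&7.4\%&16\%\\
&599.3&600.7&0.511&0.51&9.25&9.1&9.9\%&32\%&31\%\\
$|2,+2\rangle+|1,+1\rangle$&823.3&813.0&2.453&2.45&559.0&434&0.23\%&0.67\%&4.8\%
\end{tabular}
\end{ruledtabular}
\end{table*}

The strengths, in contrast, change substantially. The broadest resonance has $|\zeta_{\rm res}|=434$, which confirms the later value of Ref.~\cite{Cui18}. At the middle of its width, 741.6\,G, we obtain $\tilde a_l/\bar a_l=8.83$. This matches the value $-\tilde a_{{\rm bg}l}/\bar a_l=8.824$ of Ref.~\cite{Dong}. The match indicates that 559 came from the midpoint prescription for the background, which is meant for isolated resonances~\cite{Makrides}. The two neighboring resonances at 258 and 310\,G are not covered by Ref.~\cite{Cui18}, and their strengths are reduced by 15\% and 29\%.

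We next follow the broadest resonance away from its pole. Between 660 and 860\,G, each $\cos\eta$ increases with $B$, while each $|d\eta/dB|$ and each $N_c$ decreases. Inserting the least favorable endpoint values in Eq.~(\ref{const}) and rounding outward gives
\begin{equation}
\lambda_-=0.97\,{\rm G}^{-1},\quad\lambda_+=3.55\,{\rm G}^{-1},\quad\Lambda=0.0143\,{\rm G}^{-1}.
\end{equation}
The first constant is set by channel 2, and the second by channel 5.

At \mbox{2\,$\mu$K}, $\tau=0.027$, and the quasibound level rises through about $6k_BT$ between 813 and 850\,G. The model has no other $p$-wave pole in this interval~\cite{Dong}, so $\bar\sigma=9.0\times10^{-4}\,{\rm G}^{-1}$. Equation~(\ref{mean}) gives $\bar\zeta\ge133$. In the low-temperature form of the bound, the collision rate is thus universal to 2.2\% of its peak on average over the thermal line. At the two ends of the interval, the bounds are 0.67\% and 0.50\%.

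Over the full width of 142.8\,G, $\theta_0$ changes by $\pi/4$, so that $\bar\sigma=5.5\times10^{-3}\,{\rm G}^{-1}$. We find
\begin{equation}
29\le\bar\zeta\le143 .
\end{equation}
The lower bound guarantees $|\zeta(B)|\ge10$ over at least 65\% of the width, for any $K^c$ that produces this pole and this zero. The upper bound shows that the value at the pole exceeds the mean strength by at least a factor of three.

Finally, the model predicts that the molecular level crosses threshold with a slope of 7.9\,kHz/G. By Eq.~(\ref{slope}), any measured slope below 32\,kHz/G would establish $Z<2.7\%$ with no knowledge of the quantum defects. A slope of 32\,kHz/G would carry the level through $10k_BT$ at \mbox{2\,$\mu$K} within the observed loss width of 13\,G~\cite{Dong}. The existing data thus suggest that the condition is met, although a loss width is not a direct measurement of the slope.

\section{Discussion}

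The inequality $\kappa\ge0$ is Wigner's causality bound~\cite{Wigner}, which was developed for van der Waals tails in Ref.~\cite{Elhatisari}. Equation~(\ref{sum}) identifies the amount by which that bound fails to be saturated. The use of Herglotz functions to include extra discrete levels in a dispersion relation goes back to Castillejo, Dalitz and Dyson~\cite{CDD}. The closest sum rules that we know are Weinberg's compositeness relation~\cite{Weinberg} and its expression as a phase-shift integral~\cite{Li}. The latter drops the nonpole part of the interaction and assumes that there are no Castillejo-Dalitz-Dyson zeros. Equation~(\ref{sum}) needs neither assumption, since it compares with the van der Waals solution and each additional level contributes a positive term.

The bounds also separate resonances that now share the label ``broad''. The observed $d$-wave FRs with $|\zeta_{\rm res}|=3.5$ and 6.7~\cite{Cui17} have thermal peaks that fall short of the universal ones by 22\% and 13\% as $T\to0$. For the $d$-wave resonance of $^{41}$K, listed with $|\zeta_{\rm res}|=203.7$~\cite{Cui18}, Eq.~(\ref{rate}) limits the deviation to below 2\% wherever this strength applies.

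Our results have three limitations. First, they concern two atoms, and they do not bound three-body recombination. Second, they omit the dipolar interaction that splits the $p$-wave doublets. Third, the strengths in Table~\ref{results} belong to the three-parameter model of Ref.~\cite{Dong}, which misplaces the resonances by up to 10\,G. Realistic potentials will change these numbers. Equations~(\ref{sum}), (\ref{rate}) and (\ref{level}) continue to hold for such potentials, with $\kappa$ computed from Eq.~(\ref{kappa}).

\section{Conclusion and outlook}

In conclusion, the strength of a Feshbach resonance is an exact measure of its single-channel universality in every partial wave, whether or not the resonance is isolated. Thermal collision rates are universal to order $1/|\zeta|$ and molecular levels to order $|\zeta|^{-1/2}$, and neither power can be improved. Across a resonance width, the relevant quantity is the mean strength, which does not involve the background scattering length. Within the baseline MQDT, the 823-G resonance of $^{85}$Rb-$^{87}$Rb has a closed-channel fraction of 0.23\% and a low-temperature collision rate that is universal to 0.7\% of the peak rate at the pole.

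A measurement of the slope of its molecular level would turn Eq.~(\ref{slope}) into an experimental bound on this fraction. On the theoretical side, it remains open whether an estimate like Eq.~(\ref{rate}) holds for three atoms, where the third atom can probe the closed channels directly.

\end{document}
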